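\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}

\begin{document}

\title[Poisson law for random subshifts]{Poisson law for random subshifts with logarithmic decay of correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the visits to small cylinders in a random subshift of finite type. We prove that they obey a quenched Poisson law as soon as correlations decay like $(\log g)^{-\beta}$ for some $\beta>1$. The target may be typical either for the marginal measure or for the sample measure. The second case proves a conjecture of Rousseau, Saussol and Varandas. The exponent is optimal: for $\beta=1$ the exponential law for the first visit can fail almost surely, for both kinds of target.
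\end{abstract}

\maketitle

\section{Introduction}

In a sufficiently mixing system with invariant measure $\mu$, the time needed to enter a small cylinder $A$, multiplied by $\mu(A)$, is usually close to an exponential variable. For deterministic systems little mixing is required. Building on Galves and Schmitt \cite{GS}, Abadi and Saussol \cite{AS1} obtained an exponential approximation for every $\alpha$-mixing process, with a parameter $\lambda(A)\mu(A)$. They later showed \cite{AS2} that $\lambda(A)\to1$ along the cylinders of almost every point when the mixing rate is algebraic.

A random system has a sample measure $\mu_\omega$ for each environment $\omega$, and a quenched law is one that holds under $\mu_\omega$ for almost every $\omega$. Rousseau, Saussol and Varandas \cite{RSV} proved a quenched exponential law for random subshifts of finite type whose correlations decay like $g^{-q}$, where $q>4$ must be large in terms of the entropy. Their target point is typical for the marginal $\mu=\int\mu_\omega\,d\PP$. They conjectured that the law also holds at points typical for $\mu_\omega$. This is a different statement, because $\mu_\omega$ is often singular with respect to $\mu$.

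Later work went in several directions. For $\psi$-mixing sample measures with a polynomial rate, Rousseau and Todd \cite{RT} treated all target points, and Haydn and Todd \cite{HT} obtained compound Poisson laws at periodic points under $\psi$-mixing. Crimmins and Saussol \cite{CS} proved a Poisson limit with no mixing of $\mu$, by using a time scale that depends on $\omega$. They assume uniform bounds on returns, and either fibered $\phi$-mixing or a fibered $\alpha$-mixing rate that beats a power of the length of the time window. Random maps are treated in \cite{HRY,AHV,AFGV,Au}, under polynomial or faster mixing. Auer \cite{Au} works with absolutely continuous sample measures, for which the singularity just mentioned does not arise. We know of no earlier proof of the conjecture, and of no quenched law under $\alpha$-mixing alone at a rate slower than polynomial.

Here we prove the conjecture, replace the polynomial rate by a logarithmic one, obtain the whole point process of visits, and show that the logarithmic exponent cannot be lowered. The arguments of \cite{RSV} lose one mixing error at each of about $1/\mu(A)$ time steps. We apply the mixing assumption to all cylinders at once, so that the error is shared among them, and we use it to show that large clusters of visits are rare.

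The results are stated in Section~\ref{sec:statement}. Section~\ref{sec:general} contains two general inequalities, which are applied to random subshifts in Section~\ref{sec:shift}. The counterexample is built in Section~\ref{sec:critical}, and Section~\ref{sec:examples} gives applications.

\section{Statement of the main results}\label{sec:statement}

The setting is that of \cite{RSV}. Let $\theta$ be an invertible ergodic transformation of a probability space $(\Omega,\PP)$ and let $\sigma$ be the shift on $X=\NN^{\NN}$. We are given a random integer $b\ge1$ with $\EE(\log b)<\infty$ and measurable $b(\omega)\times b(\theta\omega)$ matrices $(a_{ij}(\omega))$ of zeros and ones, with no zero row or column. They define the fibers
\[
\mathcal E_\omega=\{x=(x_0,x_1,\dots)\colon 1\le x_i\le b(\theta^i\omega),\ a_{x_ix_{i+1}}(\theta^i\omega)=1\text{ for all }i\ge0\}.
\]
Let $d\nu=d\mu_\omega\,d\PP(\omega)$ be a probability measure, with $\mu_\omega$ carried by $\mathcal E_\omega$, which is invariant under $(\omega,x)\mapsto(\theta\omega,\sigma x)$. Thus $\sigma_*\mu_\omega=\mu_{\theta\omega}$ almost surely, and the marginal $\mu=\int\mu_\omega\,d\PP$ is $\sigma$-invariant.

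We write $\C_n$ for the partition into $n$-cylinders, $C^n(y)$ for its element containing $y$, and $\F_0^n$ for the $\sigma$-algebra it generates. Our hypotheses involve positive constants $\beta,C_0,c,h_0$ and an almost surely finite random variable $C$. They are required for all $m,n\ge1$, $g\ge2$, $E\in\F_0^n$ and $F\in\F_0^m$.
\begin{itemize}
\item[(I)] (logarithmic decay of correlations)
\[
|\mu(E\cap\sigma^{-n-g}F)-\mu(E)\mu(F)|\le C_0(\log g)^{-\beta};
\]
\item[(II)] (small cylinders on average)
\[
\sum_{A\in\C_n}\int\mu_\omega(A)^2\,d\PP(\omega)\le ce^{-h_0n};
\]
\item[(III)] (fibered logarithmic decay of correlations) for $\PP$-almost every $\omega$,
\[
|\mu_\omega(E\cap\sigma^{-n-g}F)-\mu_\omega(E)\mu_{\theta^{n+g}\omega}(F)|\le C(\omega)(\log g)^{-\beta}.
\]
\end{itemize}

Put $R(x,A)=\inf\{k\ge1\colon\sigma^kx\in A\}$ and $R_n(x,y)=R(x,C^n(y))$. The successive visits to $C^n(y)$ form the point process on $[0,\infty)$
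\[
\N_n^y(x)=\sum_{k\ge1}1_{C^n(y)}(\sigma^kx)\,\delta_{k\mu(C^n(y))}.
\]

\begin{theorem}\label{thm:main}
Suppose that (I), (II) and (III) hold with $\beta>1$. Then for $\PP\otimes\mu$-almost every $(\omega,y)$, and also for $\nu$-almost every $(\omega,y)$, the process $\N_n^y$ converges in distribution under $\mu_\omega$ to the Poisson process of intensity one. In particular
\begin{equation}\label{eq:exp}
\sup_{t\ge0}\left|\mu_\omega\Big(R_n(\cdot,y)>\frac t{\mu(C^n(y))}\Big)-e^{-t}\right|\to0\quad\text{as }n\to\infty.
\end{equation}
\end{theorem}

In \cite{RSV} the rate in (I) and (III) is polynomial, $C$ lies in some $L^p$, and $\mu_\omega(A)\le ce^{-h_0n}$ uniformly in $\omega$ and $A\in\C_n$. These assumptions imply ours, so Theorem~\ref{thm:main} contains both Theorem~1 and Conjecture~3 of that paper. Integrating over $\omega$ gives the annealed law.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, for $\mu$-almost every $y$, the process $\N_n^y$ converges in distribution under $\mu$ to the Poisson process of intensity one.
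\end{corollary}

The condition $\beta>1$ cannot be relaxed, even for an independent environment and uniformly small cylinders.

\begin{theorem}\label{thm:sharp}
There is an invariant measure $\nu$ for the full shift on $256$ symbols over a Bernoulli base, such that (I) and (III) hold with $\beta=1$ and constant $C$, $\mu_\omega(A)\le2^{-n}$ for all $A\in\C_n$, and
\[
\liminf_{n\to\infty}\mu_\omega\Big(R_n(\cdot,y)>\frac2{\mu(C^n(y))}\Big)\le e^{-3}<e^{-2}
\]
for $\PP\otimes\mu$-almost every and for $\nu$-almost every $(\omega,y)$.
\end{theorem}

\begin{remark}
The two theorems settle the question on the scale of powers of $\log g$. We do not treat rates lying between $1/\log g$ and all its higher powers. Theorem~\ref{thm:main} concerns typical targets and the deterministic time scale, so it does not contain the results of \cite{RT,HT} at prescribed points or those of \cite{CS} for non-mixing marginals.
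\end{remark}

\section{Estimates for general mixing measures and random products}\label{sec:general}

Two events or functions on a sequence space are \emph{separated by a gap $g$} if, for some $s$, the first depends on the coordinates of index $<s$ and the second on those of index $\ge s+g$. A probability $\rho$, not necessarily invariant, is \emph{$\alpha$-mixing} if $|\rho(E\cap F)-\rho(E)\rho(F)|\le\alpha(g)$ for all events separated by a gap $g$. Integration over level sets gives the same bound for $[0,1]$-valued functions. By induction, if $\varphi_1,\dots,\varphi_r$ take values in $[0,1]$ and depend on successive windows separated by gaps $g$, then
\begin{equation}\label{eq:prod}
\Big|\int\prod_i\varphi_i\,d\rho-\prod_i\int\varphi_i\,d\rho\Big|\le r\alpha(g).
\end{equation}

The first lemma is a case of the covariance inequality for Hilbert space valued variables of Dehling and Philipp \cite{DP}. Its error term does not depend on the number of events.

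\begin{lemma}\label{lem:hilbert}
Let $\rho$ be $\alpha$-mixing. Let $(U_A)$ and $(V_A)$ be finite families of events depending on the coordinates of index $<s$ and $\ge s+g$ respectively. If $\sum_A1_{U_A}\le u$ and $\sum_A1_{V_A}\le v$, then
\[
\sum_A\rho(U_A\cap V_A)\le\sum_A\rho(U_A)\rho(V_A)+8\alpha(g)\sqrt{uv}.
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ range over the atoms of the partitions generated by the two families, and put $c_{PQ}=\rho(P\cap Q)-\rho(P)\rho(Q)$. By mixing, $|\sum c_{PQ}s_Pt_Q|\le4\alpha(g)$ for all $s_P,t_Q\in[-1,1]$. Grothendieck's inequality, whose real constant is less than $2$ \cite{Kr}, then gives $|\sum c_{PQ}\langle\xi_P,\eta_Q\rangle|\le8\alpha(g)$ for Euclidean vectors of norm at most one. Take for $\xi_P$ the value of $u^{-1/2}(1_{U_A})_A$ on $P$, and for $\eta_Q$ the value of $v^{-1/2}(1_{V_A})_A$ on $Q$.
\end{proof}

The second lemma replaces the variance estimates of \cite{RSV}. What matters is that the power $D$ is arbitrary and that the constant does not depend on $r$.

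\begin{lemma}\label{lem:conc}
Let $p_1,\dots,p_r$ be $[0,1]$-valued random variables with means $\bar p_i$, and suppose that $t=\sum\bar p_i\le T$ and
\[
\Big|\EE\prod_i(1-up_i)-\prod_i(1-u\bar p_i)\Big|\le\delta\quad\text{for all }u\in[0,\tfrac12].
\]
For every $\eps>0$ and integer $D\ge1$ there is $K=K(T,\eps,D)$ such that
\[
\PP\Big(\Big|\prod_i(1-p_i)-e^{-t}\Big|>\eps\Big)\le K\big(\delta+\EE\max_ip_i^D\big).
\]
\end{lemma}

\begin{proof}
Constants $K$ may change from line to line. For a vector $p\in[0,1]^r$ write $P=\sum p_i$, $p_*=\max p_i$ and $S=\sum p_i^2\le Pp_*$. Set
\[
G(u)=e^{ut}\prod_i(1-up_i),\qquad
\Phi(p)=\sum_{j=0}^{2D}(-1)^j\binom{2D}jG\Big(\frac j{4D}\Big).
\]
Since $0\le-\log(1-z)-z\le z^2$ on $[0,\frac12]$, for $0\le u\le1$ with $up_*\le\frac12$ we have
\begin{equation}\label{eq:G}
0\le e^{-uP}-\prod_i(1-up_i)\le e^{-uP}u^2S\le p_*.
\end{equation}
Consequently
\begin{equation}\label{eq:Phi1}
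\big|\Phi(p)-(1-e^{(t-P)/4D})^{2D}\big|\le Kp_*.
\end{equation}

We also claim that
\begin{equation}\label{eq:Phi2}
\Phi(p)\ge-Kp_*^D\ \text{ for all }p,\qquad \Phi(p)\le Kp_*^D\ \text{ if }P=t.
\end{equation}
Let $\psi=\log G$ on $[0,\frac12]$. For $2\le k\le2D$ we have $|\psi^{(k)}|\le K\sum p_i^k\le KS^{k/2}$. Hence $G^{(2D)}/G$ equals $(\psi')^{2D}$ plus finitely many terms bounded by $K|\psi'|^{2D-k}S^{k/2}$ with $2\le k\le2D$. Young's inequality gives
\[
-KS^D\le G^{(2D)}/G\le K\big((\psi')^{2D}+S^D\big).
\]
As a finite difference of order $2D$,
\[
\Phi(p)=\int_{[0,1/4D]^{2D}}G^{(2D)}(s_1+\dots+s_{2D})\,ds.
\]
Using $G(u)\le e^Te^{-uP}$ we get $\Phi(p)\ge-K(Pp_*)^D\min(1,P^{-2D})\ge-Kp_*^D$. If $P=t$, then $|\psi'(u)|=\sum up_i^2/(1-up_i)\le S\le Tp_*$, and the upper bound in \eqref{eq:Phi2} follows.

By \eqref{eq:G} with $u=1$ and \eqref{eq:Phi1}, there is $\eta\in(0,\frac12)$, depending only on $T,\eps,D$, with the following property: if $|\prod(1-p_i)-e^{-t}|>\eps$ and $p_*<\eta$, then $|P-t|>\eps/2$ and $\Phi(p)\ge\eta$. Together with \eqref{eq:Phi2} this gives, for every $p$,
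\[
\eta^D\,1_{\{|\prod(1-p_i)-e^{-t}|>\eps\}}\le\Phi(p)+Kp_*^D.
\]
Now take expectations. The hypothesis gives $\EE\Phi(p)\le\Phi(\bar p)+K\delta$, while $\Phi(\bar p)\le K\max\bar p_i^D\le K\,\EE p_*^D$ by \eqref{eq:Phi2} and Jensen's inequality.
\end{proof}

Finally we recall a standard consequence of martingale convergence. For any filtration $(\G_n)$ and events $Q_n$,
\begin{equation}\label{eq:hunt}
1_{Q_n}\to1\text{ a.s.}\quad\Longrightarrow\quad \Pr(Q_n\mid\G_n)\to1\text{ a.s.}
\end{equation}
To see it, bound $Q_n$ from below by $\bigcap_{j\ge n_0}Q_j$, let $n\to\infty$, and then let $n_0\to\infty$.

\section{Proofs for the random subshifts}\label{sec:shift}

Throughout this section (I)--(III) hold with $\beta>1$. The random constant in (III) can be removed by an argument like the one in \cite[Section 3]{Au}. Applying (III) to $\sigma^{-j}E$ shows that it holds at $\theta^j\omega$ with the constant $C(\omega)$, for every $j\ge0$. Choose $C_1\ge C_0$ with $\PP(C\le C_1)>0$. By ergodicity almost every point is a forward iterate of a point of $\{C\le C_1\}$. So $\mu$ and almost every $\mu_\omega$ are $\alpha$-mixing with $\alpha(g)=C_1(\log g)^{-\beta}$.

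The measure $\mu$ is ergodic by (I). The partition $\C_1$ has finite $\mu$-entropy because $\int\log x_0\,d\mu\le\EE(\log b)$. Let $h$ be the entropy of $\mu$. By (II) and Jensen's inequality $\sum_{A\in\C_n}\mu(A)^2\le ce^{-h_0n}$, and therefore $h\ge h_0$. For $\mu$-almost every $y$,
\begin{equation}\label{eq:SMB}
-\frac1n\log\mu(C^n(y))\to h,\qquad\liminf_{n\to\infty}\frac1n\log R_n(y,y)\ge h.
\end{equation}
The first statement is the Shannon--McMillan--Breiman theorem in Chung's form \cite{Ch}. The second is the Ornstein--Weiss theorem \cite{OW}, applied to the finite alphabets obtained by merging all large symbols.

We fix the parameters
\[
\kappa=\frac{\beta-1}3,\qquad g=g_n=\lceil e^{h_0n/4}\rceil,\qquad a=a_n=\alpha(g-n)=O(n^{-\beta}).
\]
Let $\A_n$ be the finite set of $A\in\C_n$ with $\mu(A)\ge e^{-(h+1)n}$. For $\mu$-almost every $y$ it contains $C^n(y)$ for all large $n$. For $A\in\A_n$ put
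\[
m_A=\Big\lfloor\frac{n^{-\kappa}}{2g\mu(A)}\Big\rfloor,\qquad\ell_A=2gm_A.
\]
We always take $n$ large. Since $g\mu(A)=O(e^{-h_0n/4})$, we have, uniformly in $A\in\A_n$,
\begin{equation}\label{eq:ell}
\tfrac12n^{-\kappa}\le\ell_A\mu(A)\le n^{-\kappa},\qquad\log m_A=O(n),\qquad\sum_{A\in\A_n}\ell_A^{-1}\le2n^\kappa.
\end{equation}
We say that $x$ \emph{visits $A$ during $I$} if $\sigma^kx\in A$ for some $k\in I$.

The first step excludes returns before time $\ell_A$. Returns before time $2g$ are handled as in \cite{RSV}, and the later ones by Lemma~\ref{lem:hilbert}.

\begin{lemma}\label{lem:return}
For $\mu$-almost every $y$, with $A=C^n(y)$, we have $\mu(R(\cdot,A)\le\ell_A\mid A)\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:SMB} and \eqref{eq:hunt}, applied to $Q_n=\{x\colon R_n(x,x)>2g_n\}$ and $\G_n=\F_0^n$, we have $\mu(R(\cdot,A)\le2g_n\mid A)\to0$ almost surely. For $A\in\A_n$ let
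\[
e(A)=\mu(A\cap\{2g_n<R(\cdot,A)\le\ell_A\}).
\]
Let $\D$ be a finite family of pairwise disjoint cylinders from $\bigcup_{n\ge n_0}\A_n$. Let $\D_j$ consist of those $A\in\D$ with $g_n\le2^j\le\ell_A$, where $n$ is the length of $A$. For $A\in\D_j$ put $E_{A,j}=A\cap\{2^j\le R(\cdot,A)<2^{j+1}\}$. Let $U_A$ and $V_A$ be the events of visiting $A$ during $[0,2^{j-1})$ and during $[2^j,3\cdot2^j)$.

The sets $\sigma^{-i}E_{A,j}$, $0\le i<2^{j-1}$, are disjoint subsets of $U_A\cap V_A$. Since the cylinders are disjoint, $\sum1_{U_A}\le2^{j-1}$ and $\sum1_{V_A}\le2^{j+1}$. Since $n\le g_n/4\le2^{j-2}$, the two families are separated by a gap $2^{j-2}$. Lemma~\ref{lem:hilbert} gives
\[
\sum_{A\in\D_j}\mu(E_{A,j})\le2^{j+1}\sum_{A\in\D_j}\mu(A)^2+16\alpha(2^{j-2}).
\]
Summing over $j$ we obtain
\[
\sum_{A\in\D}e(A)\le4\sum_{A\in\D}\ell_A\mu(A)^2+16\sum_{2^j\ge g_{n_0}}\alpha(2^{j-2})=O(n_0^{-\kappa}),
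\]
with a constant independent of $\D$. The bound therefore extends to countable disjoint families. Apply it to the cylinders that are maximal for inclusion among those $A\in\bigcup_{n\ge n_0}\A_n$ with $e(A)>\eps\mu(A)$. Their union has measure $O(\eps^{-1}n_0^{-\kappa})$. Letting $n_0\to\infty$ and then $\eps\to0$ gives $e(C^n(y))/\mu(C^n(y))\to0$ almost surely.
\end{proof}

The bound just obtained need not be summable, so it does not suffice for a quenched statement. The next lemma, which is the main step, gives a summable bound for clusters of sufficiently many visits. Divide $[0,\ell_A)$ into the $2m_A$ \emph{blocks} $[ig,(i+1)g)$, and let $Z_A(x)$ be the number of blocks during which $x$ visits $A$.

\begin{lemma}\label{lem:cluster}
There is an integer $L_0\ge1$ such that
\[
\sum_{A\in\A_n}\frac1{\ell_A}\int(Z_A-L_0)^+\,d\mu=O(n^{-\beta}).
\]
\end{lemma}

\begin{proof}
We work with the two-sided extension of $\mu$, which is also $\alpha$-mixing. Say that $A$ \emph{occurs at} $i\in\ZZ$ if it is visited during $[2ig,(2i+1)g)$. This has probability at most $g\mu(A)$, and at most $g$ cylinders of $\A_n$ occur at any given $i$. Occurrences at indices $\le i$ and at indices $>i$ are separated by a gap $g-n$.

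An \emph{$L$-chain} for $A$ is a string of $L$ successive occurrences of $A$, each within distance $m_A$ of the previous one. By stationarity, the probability that an $L$-chain for $A$ ends at $0$ equals the probability that one begins at $0$. Call it $gw_L(A)$, and set $w_L=\sum_{A\in\A_n}w_L(A)\le1$. We shall prove
\begin{equation}\label{eq:rec}
w_{2L}=O(n^{-\kappa}w_L+n^{-\beta}).
\end{equation}
We may assume $w_L>0$, and we put $\eps=n^\kappa w_L$.

Let $gF_i^-$ be the number of $A\in\A_n$ having an $L$-chain that ends at $i$, and let $gF_i^+$ be the number having one that begins at $i$. The variables $F_i^\pm$ lie in $[0,1]$ and have mean $w_L$. Define
\[
M_i^\pm=\sup_{s\ge1}\frac1s\sum_{u=1}^sF^\pm_{i\pm u}.
\]
The maximal ergodic theorem gives $\mu(M_i^\pm>\eps)\le w_L/\eps=n^{-\kappa}$.

A $2L$-chain is determined by $A$ and its two middle occurrences $i<i'$. At each of $i$ and $i'$ one $L$-chain ends and another begins. For a translation invariant class of $2L$-chains, the expected number with $i=0$ equals the expected number with $i'=0$. We call this number, divided by $g$, the \emph{intensity} of the class. The class of all $2L$-chains has intensity $w_{2L}$.

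The variable $M_0^-$ depends on occurrences at negative indices, and $F_0^+$ on occurrences at nonnegative indices. So the chains with $M_i^->\eps$ have intensity at most
\[
\int F_0^+1_{\{M_0^->\eps\}}\,d\mu\le n^{-\kappa}w_L+a.
\]
Using $F_0^-$ and $M_0^+$ gives the same bound for the chains with $M_{i'}^+>\eps$.

Now fix $j\ge0$ and consider the chains with $M_i^-\le\eps$, $M_{i'}^+\le\eps$ and $2^j\le i'-i<2^{j+1}$. Only cylinders with $m_A\ge2^j$ are involved. Each has at most one such chain with $-2^j<i\le0$, because $i'$ is the first occurrence after $i$. If it has one, then both of the following events hold:
\begin{align*}
U_A&=\{\text{an $L$-chain for $A$ ends at some $i\in(-2^j,0]$ with $M_i^-\le\eps$}\},\\
V_A&=\{\text{an $L$-chain for $A$ begins at some $i'\in[1,2^{j+1})$ with $M_{i'}^+\le\eps$}\}.
\end{align*}
These depend on occurrences at indices $\le0$ and $\ge1$ respectively. If $i$ is the largest index in $(-2^j,0]$ with $M_i^-\le\eps$, then
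\[
\sum_A1_{U_A}\le g\sum_{-2^j<u\le i}F_u^-\le g(1+2^j\eps),
\]
and the sum vanishes if there is no such index. Symmetrically, $\sum_A1_{V_A}\le g(1+2^{j+1}\eps)$. Moreover $\mu(U_A)\le2^jgw_L(A)$ and $\mu(V_A)\le2^{j+1}g\mu(A)$. By Lemma~\ref{lem:hilbert} the intensity of this class is at most
\[
\frac1{2^jg}\sum_{A\colon m_A\ge2^j}\mu(U_A\cap V_A)\le\sum_{A\colon m_A\ge2^j}2^{j+1}g\mu(A)w_L(A)+8a(2^{-j}+2\eps).
\]
There are $O(n)$ values of $j$, and $\sum_{2^j\le m_A}2^{j+1}g\mu(A)\le2n^{-\kappa}$ by \eqref{eq:ell}. So these classes have total intensity at most $2n^{-\kappa}w_L+16a+O(na\eps)$. As $na\eps=O(n^{-2\kappa}w_L)$, we obtain \eqref{eq:rec}.

Starting from $w_1\le1$, we get $w_L=O(n^{-\beta})$ for $L=2^{\lceil\beta/\kappa\rceil}$. Among the occurrences of $A$ at indices in $[0,m_A)$, all but at most $L$ begin an $L$-chain, and the expected number that do is $m_Agw_L(A)$. By invariance under $\sigma^g$ the same holds for the odd blocks. Hence $\int(Z_A-2L)^+d\mu\le\ell_Aw_L(A)$, and we take $L_0=2L$.
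\end{proof}

We transfer this estimate to the sample measures. Let $p_A(\omega)=\mu_\omega(Z_A\ge1)$. Let $q_A(\omega)$ be the maximum, over the $2m_A$ blocks, of the $\mu_\omega$-probability of visiting $A$ during that block.

\begin{lemma}\label{lem:pq}
With $D=L_0+1$ we have
\[
\sum_{A\in\A_n}\frac{\EE(q_A^2)}{\ell_A}\le cge^{-h_0n},\qquad\sum_{A\in\A_n}\frac{\EE(p_A^D)}{\ell_A}=O(n^{\kappa-\beta}).
\]
\end{lemma}

\begin{proof}
Bounding the maximum by a sum and using the Cauchy--Schwarz inequality gives $\EE(q_A^2)\le2m_Ag^2\,\EE(\mu_\omega(A)^2)$. The first claim then follows from (II).

Fix $\omega$, write $p=p_A(\omega)$ and $q=q_A(\omega)$, and suppose that $q<p/4D$. Either the even blocks or the odd blocks contain a visit with probability at least $p/2$. Collect the blocks of that parity, from left to right, into groups, closing a group as soon as its probability of containing a visit reaches $p/4D$. This probability is less than $p/2D$ for a closed group, and less than $p/4D$ for the blocks left over. So at least $D$ groups are closed. They are separated by gaps $g-n$, and \eqref{eq:prod} gives $\mu_\omega(Z_A\ge D)\ge(p/4D)^D-Da$.

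Whether or not $q<p/4D$, we thus have
\[
p^D\le(4D)^D\big(q^2+\mu_\omega(Z_A>L_0)+Da\big).
\]
Integrate, divide by $\ell_A$ and sum, using the first claim, Lemma~\ref{lem:cluster} and \eqref{eq:ell}.
\end{proof}

Let $\mathcal S$ be the countable set of nonnegative step functions on $[0,\infty)$ with bounded support, rational values and rational break points. For $f\ge0$ define the Laplace functional
\[
\Lambda_A(\omega,f)=\int\exp\Big(-\sum_{k\ge0}f(k\mu(A))1_A(\sigma^kx)\Big)\,d\mu_\omega(x).
\]
Given $f\in\mathcal S$, choose $T\ge1$ with $f=0$ on $[T,\infty)$ and let $r=\lceil2Tn^\kappa\rceil$. By \eqref{eq:ell}, $T\le r\ell_A\mu(A)\le2T+1$. For $0\le i<r$ put $I_i=[i\ell_A,(i+1)\ell_A-g)$ and
\[
\varphi_i=1-\exp\Big(-\sum_{k\in I_i}f(k\mu(A))1_A\circ\sigma^k\Big),\qquad t_A(f)=\sum_{i<r}\int\varphi_i\,d\mu.
\]

\begin{lemma}\label{lem:mean}
For $\mu$-almost every $y$ and every $f\in\mathcal S$, $t_{C^n(y)}(f)\to\int_0^\infty(1-e^{-f(u)})\,du$.
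\end{lemma}

\begin{proof}
Let $A=C^n(y)$, $A'=A\cap\{R(\cdot,A)>\ell_A\}$ and $z_k=1-e^{-f(k\mu(A))}$. An orbit visits $A'$ at most once during $I_i$, so
\[
\sum_{k\in I_i}z_k1_{A'}\circ\sigma^k\le\varphi_i\le\sum_{k\in I_i}z_k1_A\circ\sigma^k.
\]
By Lemma~\ref{lem:return}, $\mu(A')/\mu(A)\to1$. Finally, $\mu(A)\sum_i\sum_{k\in I_i}z_k$ differs from a Riemann sum for the integral by at most $rg\mu(A)$, which tends to zero.
\end{proof}

For $f\in\mathcal S$ and $\eps>0$ consider the set of bad environments
\[
B_A=B_A(f,\eps)=\{\omega\colon|\Lambda_A(\omega,f)-e^{-t_A(f)}|>\eps\}.
\]

\begin{lemma}\label{lem:bad}
We have $\sum_{A\in\A_n}\ell_A^{-1}\PP(B_A)=O(n^{-1-\kappa})$.
\end{lemma}

\begin{proof}
Let $p_i(\omega)=\int\varphi_i\,d\mu_\omega\le p_A(\theta^{i\ell_A}\omega)$. The means of these variables add up to $t_A(f)\le2T+1$. The $\varphi_i$ are separated by gaps $g-n$. Applying \eqref{eq:prod} to the functions $1-u\varphi_i$, once for $\mu_\omega$ and once for $\mu$, shows that the hypothesis of Lemma~\ref{lem:conc} holds with $\delta=2ra$. By \eqref{eq:prod} again, accounting for the $r$ omitted blocks,
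\[
\Big|\Lambda_A(\omega,f)-\prod_{i<r}(1-p_i(\omega))\Big|\le ra+\sum_{i<r}q_A(\theta^{i\ell_A}\omega).
\]
Since $ra\to0$, Lemma~\ref{lem:conc} and Chebyshev's inequality give, uniformly in $A$,
\[
\PP(B_A)=O\big(ra+r\,\EE(p_A^D)+r^2\,\EE(q_A^2)\big).
\]
By \eqref{eq:ell} and Lemma~\ref{lem:pq} the weighted sum is $O(n^{2\kappa-\beta})$, and $2\kappa-\beta=-1-\kappa$.
\end{proof}

When $y$ is drawn from $\mu_\omega$, the target depends on the environment. We deal with this by allowing a shift of $\omega$ that is negligible on the time scale $1/\mu(A)$.

\begin{lemma}\label{lem:shift}
The following holds for $\PP\otimes\mu$-almost every and for $\nu$-almost every $(\omega,y)$. For all large $n$, with $A=C^n(y)$, there is an integer $0\le s<\ell_A$ such that $\theta^{-s}\omega\notin B_A$.
\end{lemma}

\begin{proof}
Since $\mu(A)\le\ell_A^{-1}$, Lemma~\ref{lem:bad} gives $\sum_n\sum_{A\in\A_n}\mu(A)\PP(B_A)<\infty$. The Borel--Cantelli lemma proves the claim for $\PP\otimes\mu$, with $s=0$.

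For $\nu$, let $B_A^*=\bigcap_{0\le s<\ell_A}\theta^sB_A$ and $A^\circ=A\cap\{R(\cdot,A)>g\}$. If $\theta^s\omega\in B_A^*$ for some $0\le s<\ell_A$, then $\omega\in B_A$. An orbit visits $A^\circ$ at most once in each block. So the invariance of $\nu$ gives
\begin{align*}
\ell_A\,\nu(B_A^*\times A^\circ)&=\int\sum_{s<\ell_A}1_{B_A^*}(\theta^s\omega)1_{A^\circ}(\sigma^sx)\,d\nu\le\int1_{B_A}(\omega)Z_A(x)\,d\nu\\
&\le L_0\PP(B_A)+\int(Z_A-L_0)^+\,d\mu.
\end{align*}
By Lemmas~\ref{lem:cluster} and~\ref{lem:bad}, $\sum_n\sum_{A\in\A_n}\nu(B_A^*\times A^\circ)<\infty$. By \eqref{eq:SMB}, almost surely $A=C^n(y)$ belongs to $\A_n$ and $y\in A^\circ$ for all large $n$. The Borel--Cantelli lemma then gives $\omega\notin B_A^*$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(\omega,y)$ such that the sample measures are equivariant along the whole orbit of $\omega$, and such that Lemmas~\ref{lem:mean} and~\ref{lem:shift} hold for all $f\in\mathcal S$ and all rational $\eps>0$. Such pairs have full measure for both $\PP\otimes\mu$ and $\nu$.

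Let $F\ge0$ be continuous with compact support in $[0,\infty)$, and put
\[
\mathcal L_n=\int\exp\Big(-\int F\,d\N_n^y(x)\Big)d\mu_\omega(x).
\]
By the Laplace functional criterion for point processes \cite{Ka}, it suffices to prove that $\mathcal L_n\to\exp(-\int(1-e^{-F}))$. Write $F_v(u)=F(u-v)$ for $u>v$ and $F_v(u)=0$ for $u\le v$. With $A=C^n(y)$, equivariance gives
\[
\mathcal L_n=\Lambda_A(\theta^{-s}\omega,F_{s\mu(A)})\quad\text{for every }s\ge0.
\]
Given $\eta>0$, choose $f^\pm\in\mathcal S$ with $\int(f^+-f^-)<\eta$ and $f^-\le F_v\le f^+$ for all sufficiently small $v\ge0$. Take the $s$ that Lemma~\ref{lem:shift} provides for $(f^-,\eps)$. As $s\mu(A)\le n^{-\kappa}$, for large $n$ we get
\[
\mathcal L_n\le\Lambda_A(\theta^{-s}\omega,f^-)\le e^{-t_A(f^-)}+\eps.
\]
The $s$ provided for $(f^+,\eps)$ likewise gives $\mathcal L_n\ge e^{-t_A(f^+)}-\eps$. Apply Lemma~\ref{lem:mean} and let $\eps,\eta\to0$. This proves the Poisson limit.

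The event in \eqref{eq:exp} is $\{\N_n^y([0,t])=0\}$, so its probability tends to $e^{-t}$. The convergence is uniform in $t$ because the limiting distribution is continuous.
\end{proof}

\section{A random subshift with critical decay of correlations}\label{sec:critical}

This section contains the proof of Theorem~\ref{thm:sharp}. The environment will contain rare long stretches, each of which is likely to display any given word of a random dictionary. We show that a typical target appears in infinitely many of these dictionaries, early enough to distort its hitting time.

The alphabet is $\Sigma=\{0,1\}\times\{1,\dots,128\}$. The \emph{label} of a word is the sequence of its first components. For each \emph{level} $m\ge3$ put
\[
N=N_m=2^m,\qquad T_m=3mN2^N,\qquad\lambda_m=\frac1{NT_m}.
\]
A \emph{stretch} of level $m$ is an interval of $\ZZ$ of length $T_m$, divided into $3m2^N$ \emph{slots} of length $N$. It carries a \emph{dictionary} $W\colon\{0,1\}^N\to\Sigma^N$ in which the entry $W(u)$ has label $u$. Independently for all $s\in\ZZ$ and $m\ge3$, a stretch of level $m$ starts at $s$ with probability $\lambda_m$, with an independent dictionary whose law is specified below. The environment $\omega$ is the collection of stretches and dictionaries, and $\theta$ is the translation. This is a Bernoulli shift.

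The expected number of stretches covering a site is $\sum_{m\ge3}2^{-m}=1/4$. We assign each covered site to the covering stretch of highest level, and among those to the one that starts first. For any interval $I$ of length at most $T_m$,
\begin{equation}\label{eq:meet}
\PP(\text{a stretch of level $\ge m$ meets }I)\le\sum_{m'\ge m}2\lambda_{m'}T_{m'}=4/N_m.
\end{equation}

Given $\omega$, each slot of each stretch independently draws a word. At level $m$, with probability $1/m$ it draws $W(u)$ for a uniform $u$, and otherwise it draws a uniform word of $\Sigma^N$. A covered site $i$ takes its letter $x_i$ from the slot of the stretch to which it is assigned. Uncovered sites take independent uniform letters. Let $\mu_\omega$ be the law of $(x_i)_{i\ge0}$. Then $\sigma_*\mu_\omega=\mu_{\theta\omega}$. Whatever the dictionaries are, the label of $x$ consists of independent fair bits, so $\mu_\omega(A)\le2^{-n}$ for $A\in\C_n$.

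The laws of the dictionaries are defined by induction on the level. Let $\mu^{(m)}$ be the marginal measure obtained by using only the levels below $m$. At level $m$ the entries are independent, and $W(u)$ has the law of the first $N$ letters under $\mu^{(m)}$, conditioned on having label $u$.

We write $\Pr$ for the joint law of all these choices. The \emph{data at $s$} are the stretches starting at $s$, their dictionaries and draws, and the letter that $s$ takes if uncovered. The data at different sites are independent, and $x_i$ is a function of the data at sites $\le i$.

\begin{lemma}
Conditions (I) and (III) hold with $\beta=1$ and constant $C$.
\end{lemma}

\begin{proof}
Consider events depending on $(x_i)_{i<n}$ and on $(x_i)_{i\ge n+g}$. Erase the stretches that start before $n$. The resulting letters at sites $\ge n+g$ are independent of the original $(x_i)_{i<n}$. They agree with the original letters unless a stretch of length greater than $g$ covers $n+g$. Since $T_m\le4^{N_m}$, this has probability at most $\sum_{T_m>g}1/N_m\le2/\log_4g$. This proves (I).

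Now fix $\omega$. The sites of a slot that are assigned to its own stretch form an interval, because any stretch with priority is longer than the slot. These intervals and the uncovered sites partition $\ZZ$ into pieces carrying independent words. If no piece meets both sides of the gap, the two events are independent. Otherwise exactly one does, and its level satisfies $2^m>g$. Replacing its word by a uniform one makes the two sides independent, and changes every probability by at most $1/m$. So the covariance is at most $3/\log_2g$, which proves (III).
\end{proof}

From now on $m$ and $N=2^m$ are determined from $n\ge3$ by $N/4<n\le N/2$. Put $k_n=k_n(y)=1/\mu(C^n(y))$ and $k_0=1$. For $A\in\C_n$ let $H_A=\bigcup_{0\le i<N/2}\sigma^{-i}A$, which we regard as a set of words of length $N$. By \eqref{eq:meet} and the independence of the levels, $\mu(A)\ge\frac12\mu^{(m)}(A)$. Hence
\begin{equation}\label{eq:Hup}
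\mu^{(m)}(H_A)\le N\mu(A).
\end{equation}

\begin{lemma}\label{lem:typical}
There is $\gamma>0$ such that, for $\mu$-almost every $y$:
\begin{itemize}
\item[(a)] $k_n\ge2^{5n}$ for all large $n$;
\item[(b)] $\frac1n\sum_{j=1}^n(1-k_{j-1}/k_j)\to\gamma$;
\item[(c)] $\mu^{(m)}(H_A)\ge N\mu(A)/4$ for all large $n$, where $A=C^n(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
A site is uncovered with probability at least $3/4$. Conditioning on $\omega$ therefore shows that the entropy of $\mu$ satisfies $h\ge\frac34\log256=6\log2$. The measure $\mu$ is ergodic by (I), so \eqref{eq:SMB} holds for it and gives (a).

In the two-sided extension let $f_j(x)$ be the conditional probability of the letter $x_0$ given $x_{-j},\dots,x_{-1}$. Then $k_j/k_{j+1}=f_j\circ\sigma^j$, and $f_j$ converges almost surely to some $f$ with $-\int\log f\,d\mu=h>0$. Maker's theorem \cite{Ma} states that, for an ergodic system and a dominated sequence $f_j\to f$, the averages of $f_j\circ\sigma^j$ converge almost surely to $\int f\,d\mu$. This gives (b), with $\gamma=1-\int f\,d\mu>0$.

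Let $Q_n$ be the event that $R_n(x,x)>N$ and that no stretch of level $\ge m$ meets $[0,2N)$. By \eqref{eq:SMB}, \eqref{eq:meet} and the Borel--Cantelli lemma over $m$, almost surely $Q_n$ holds for all large $n$. By \eqref{eq:hunt}, $\Pr(Q_n\mid x\in A)\ge\frac12$ for large $n$. On $Q_n$ the first $2N$ letters are those produced by the levels below $m$, so
\[
\mu^{(m)}(A\cap\{R(\cdot,A)>N\})\ge\mu(A)/2.
\]
The preimages of this set under $\sigma^i$, $0\le i<N/2$, are disjoint subsets of $H_A$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $A\in\C_n$ let $E(s,A)$ be the event that a stretch of level $m$ starts at $s$ and has a dictionary entry in $H_A$. The entries are independent and $\sum_u\PP(W(u)\in H_A)=2^N\mu^{(m)}(H_A)$. So \eqref{eq:Hup} gives
\begin{equation}\label{eq:Eup}
\PP(E(s,A))\le\lambda_m2^NN\mu(A)=\frac{\mu(A)}{3mN}.
\end{equation}
If $A=C^n(y)$ with $y$ typical and $n$ large, then $2^N\mu^{(m)}(H_A)\le1$ by \eqref{eq:Hup} and Lemma~\ref{lem:typical}(a). Using (c) and $1-e^{-z}\ge z/2$ on $[0,1]$, we get
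\begin{equation}\label{eq:Elow}
\PP(E(s,A))\ge\frac{\mu(A)}{24mN}.
\end{equation}

We treat the two measures together. For $\nu$, take $y=x$ and let $\G_s$ be generated by the data at sites $\le s$. For $\PP\otimes\mu$, take $y$ independent of all the data and add it to every $\G_s$. In both cases $C^n(y)$ is $\G_{n-1}$-measurable, and the data at sites $>s$ are independent of $\G_s$.

Let $J_n$ be the set of integers $s\ge N$ with $k_{n-1}<s\le k_n$. These sets are disjoint. Let $E_s$ be the event that $s\in J_n$ and $E(s,C^n(y))$ holds for some $n$. Then $E_s\in\G_s$. On $\{s\in J_n,\ C^n(y)=A\}$, which belongs to $\G_{s-1}$, we have $\Pr(E_s\mid\G_{s-1})=\PP(E(s,A))$. By \eqref{eq:Elow}, almost surely for large $n$,
\[
\sum_{s\in J_n}\Pr(E_s\mid\G_{s-1})\ge\frac1{24mN}\Big(1-\frac{k_{n-1}}{k_n}-\frac1{k_n}\Big).
\]
By Lemma~\ref{lem:typical}(a) and (b), the sum of the right-hand side over $N/4<n\le N/2$ is asymptotic to $\gamma/(96m)$. The series over $m$ diverges. L\'evy's conditional Borel--Cantelli lemma \cite{Ka} shows that almost surely infinitely many $E_s$ occur.

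We check that all but finitely many of the stretches found in this way keep all their sites. Such a stretch, starting at $s\in J_n$, can lose a site only to another stretch of level $\ge m$. If the other stretch starts before $n$, it meets $[0,2N)$, and by \eqref{eq:meet} this happens for only finitely many $m$. For stretches starting at sites $\ge n$, condition on $\G_{n-1}$ and use independence, \eqref{eq:meet} and \eqref{eq:Eup}. The probability that a loss of this kind occurs for some $s\in J_n$ is at most
\[
k_n\cdot\frac1{3mNk_n}\cdot\frac4N\le\frac1{n^2},
\]
which is summable.

Also $T_m\le2^{5N/4}\le k_n$ for large $n$. So almost surely, for infinitely many $n$, there is a stretch of level $m$ inside $[1,2k_n]$ that keeps all its sites and has an entry in $H_{C^n(y)}$. Under $\mu_\omega$, each of its $3m2^N$ slots independently displays that entry with probability at least $1/(m2^N)$. For these $n$,
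\[
\mu_\omega(R_n(\cdot,y)>2k_n)\le\Big(1-\frac1{m2^N}\Big)^{3m2^N}\le e^{-3}.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

We end with two systems that satisfy the hypotheses of Theorem~\ref{thm:main} but not those of \cite{RSV} or \cite{RT}. In both, $\omega=(\omega_i)_{i\in\ZZ}$ is a stationary sequence in $[0,1]$, and under $\mu_\omega$ the letters $x_i\in\{1,2\}$ are independent with $\mu_\omega(x_i=1)=\omega_i$. Condition (III) is then automatic. The left-hand side of (I) is the absolute value of the covariance of $\mu_\omega(E)$ and $\mu_{\theta^{n+g}\omega}(F)$, so it is bounded by the $\alpha$-mixing coefficient of the environment.

\begin{example}
Fix $\beta>1$. Select each interval of $\ZZ$ of length $l\ge3$ independently with probability $l^{-2}(\log l)^{-\beta-1}$. Let $\omega_i=1/3$ if $i$ lies in a selected interval, and $\omega_i=2/3$ otherwise. The expected number of selected intervals containing both $0$ and $g$ has exact order $(\log g)^{-\beta}$. The erasing argument of Section~\ref{sec:critical} gives (I), and (II) holds because $\mu_\omega(A)\le(2/3)^n$. The probability that $0$ and $g$ are both uncovered exceeds the product of the two probabilities by a quantity of the same order. So the covariance of $x_0$ and $x_g$ under $\mu$ has exact order $(\log g)^{-\beta}$, and no polynomial rate holds.
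\end{example}

\begin{example}
Let the $\omega_i$ be independent and uniform on $[0,1]$. Then $\mu$ is the uniform Bernoulli measure, and the sum in (II) equals $(2/3)^n$, so Theorem~\ref{thm:main} applies. Here the essential supremum of $\mu_\omega(A)$ is $1$ for every cylinder $A$ on these two letters. The uniform smallness of cylinders assumed in \cite{RSV,RT,CS} therefore fails.
\end{example}

\end{document}
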